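# A dilation proof of the Laca–Neshveyev theorem on KMS states of Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Neshveyev showed that a KMS state on the coefficient algebra of a C\*-correspondence extends to a KMS state on the Toeplitz–Pimsner algebra exactly when it satisfies a subinvariance inequality. We observe that this inequality says that one explicit Hilbert space operator is a contraction. The extension is a vector state in the isometric dilation of that contraction. This gives a short proof of the theorem for arbitrary quasi-free dynamics.

## 1. The theorem

Let $A$ be a C\*-algebra and $X$ a right Hilbert $A$-module with a nondegenerate left action of $A$ by adjointable operators. We make no unitality, fullness, faithfulness or countability assumption.

The Toeplitz–Pimsner algebra $\mathcal T$ is the universal C\*-algebra generated by $A$ and the bimodule $X$, subject to $\xi^*\eta=\langle\xi,\eta\rangle$ [Pi, FR]. We regard $A$, $X$ and the compact operators $\mathcal K(X)$ as subsets of $\mathcal T$, with $\theta_{\xi,\eta}=\xi\eta^*$. Let $I_X$ be the ideal of those $a\in A$ that act on $X$ by a compact operator, denoted $\hat a\in\mathcal K(X)$. The Cuntz–Pimsner algebra $\mathcal O$ is the quotient of $\mathcal T$ by the ideal generated by the elements $a-\hat a$, $a\in I_X$.

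Let $\sigma$ be a strongly continuous one-parameter automorphism group of $A$. Let $U$ be a strongly continuous one-parameter group of isometries of $X$ with

$$\langle U_t\xi,U_t\eta\rangle=\sigma_t(\langle\xi,\eta\rangle),\qquad U_t(a\xi)=\sigma_t(a)U_t\xi .$$

Together they extend to the *quasi-free dynamics* $\gamma$ on $\mathcal T$. The gauge action is the case $\sigma_t=\mathrm{id}$, $U_t=e^{it}$.

Fix $\beta\in\mathbb R$. For an entire analytic element $x$, write

$$x'=\gamma_{i\beta/2}(x),\qquad x''=\gamma_{i\beta}(x),\qquad x'^*=(x')^* .$$

A *KMS state* is an invariant state $\omega$ with $\omega(xb)=\omega(bx'')$ for all entire $x$ and all $b$. It suffices to check this for $x$ in a dense invariant \*-subalgebra of entire elements [BR, §5.3.1].

A *row* is a finite family $r$ of entire vectors in $X$ such that $e_r:=\sum_{\xi\in r}\theta_{\xi,\xi}\le1$. For a KMS state $\phi$ on $A$, or a nonnegative multiple of one, put

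$$F\phi(c)=\sup_r\sum_{\xi\in r}\phi(\xi'^*c\,\xi'),\qquad c\in A_+ .$$

This is the transfer operator of [LN]. There the vectors range over the whole domain of $U_{i\beta/2}$. The supremum is the same, because the entire vectors form a core and an approximating family can be rescaled slightly to be a row.

**Theorem** ([LN, Theorem 3.5]).

1. *If $\Phi$ is a KMS state on $\mathcal T$, then $\phi=\Phi|_A$ is a KMS state and $F\phi\le\phi$.*
2. *Every KMS state $\phi$ on $A$ with $F\phi\le\phi$ extends to a unique gauge-invariant KMS state $\Phi$ on $\mathcal T$. It is given by formula (3) below.*
3. *Suppose $U$ has positive energy, meaning that the vectors with Arveson spectrum in $(0,\infty)$ span a dense subspace of $X$. Then every KMS state on $\mathcal T$ is gauge-invariant. Hence restriction to $A$ is a bijection onto the KMS states satisfying $F\phi\le\phi$.*
4. *A KMS state $\Phi$ on $\mathcal T$ factors through $\mathcal O$ if and only if $F\phi=\phi$ on $(I_X)_+$, where $\phi=\Phi|_A$.*

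Sections 2 and 3 contain the proof. Section 4 reads off the tracial form, [LN, Theorem 2.1]. The statement in [LN] also contains two side assertions about induced weights. These are proved in Section 5, which is not used elsewhere.

### Previous proofs

The theorem extends earlier results of Pinzari–Watatani–Yonetani [PWY] and Exel–Laca [EL], among others. The KMS condition forces the formula for $\Phi$. The difficulty is to show that this formula defines a positive functional.

* **Perturbation.** Laca and Neshveyev construct induced traces and prove induction in stages. They then build Gibbs states on the Fock module, and obtain the remaining states as weak\* limits of Gibbs states for perturbed dynamics. For nontrivial $\sigma$ they induce KMS weights, using left Hilbert algebras, spatial derivatives and operator-valued weights. Thomsen [Th] later proved their extension theorem for weights without modular theory.
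* **Induction through the core.** Kajiwara and Watatani [KW1, KW2] gave a direct proof for the gauge action and countably generated modules. They construct traces on all the algebras $\mathcal K(X^{\otimes n})$ from product bases, compare consecutive ones, and glue them with an extension lemma from [EL]. Compare [LN, Proposition 2.7]. Afsar, Larsen and Neshveyev [ALN] work through the core for product systems with gauge-type dynamics. They note that general quasi-free dynamics would also require modular theory and KMS weights. Kakariadis [Ka] revisits the finite rank case.
* **Crossed products.** Mukohara and Suzuki [MuS] recently classified KMS weights on $\mathcal O$ for $\sigma$-unital $A$ and full, faithful, countably generated $X$. They use Kasparov stabilization, a crossed product decomposition, Takesaki–Takai duality and the Hao–Ng isomorphism.

### What is new

The new part is the existence proof. We read $F\phi\le\phi$ as a contractivity condition and write down $\Phi$ as a vector state, so positivity is automatic. The proof of the Theorem uses no induced traces or weights, no induction in stages, no analysis of the core, no limits of states and no modular theory. It does not even use that $F\phi$ is additive. One argument covers every $\sigma$ and every $\beta$.

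The dilation is the classical Schäffer matrix, adapted to row contractions by Frazho, Bunce and Popescu (see [Po]) and to correspondences by Muhly and Solel [MS]. We give it in full. The passage from a positive kernel to a row contraction and then to a state appears, for Cuntz algebras, in [BJKW, Theorem 2.1]. I have not found it applied to the present theorem. Our arguments for uniqueness and for parts 1, 3 and 4 are streamlined versions of those in [LN]. Checking the KMS condition on generators is a standard device, also used in [ALN].

## 2. Preliminaries

We adjoin a unit, so that $A^\sim\subset\mathcal T^\sim$, and extend states canonically. This preserves the KMS condition.

The map $x\mapsto x'$ is multiplicative, satisfies $(x'^*)'=x^*$, and preserves every invariant state. So for a KMS state $\omega$ and entire $x,y$,

$$\omega(xy^*)=\omega(y^*x'')=\omega(y'^*x'). \tag{1}$$

Taking $x=y=b'^*u$, with $b$ and $u$ entire, gives

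$$\omega(u'^*\,bb^*\,u')=\omega(b'^*\,uu^*\,b'). \tag{2}$$

**Lemma 1.** *Let $\omega$ be a KMS state, and let $u_1,\dots,u_n$ be entire with $\sum u_iu_i^*\le1$. Then $\sum\omega(u_i'^*c\,u_i')\le\omega(c)$ for all $c\ge0$.*

*Proof.* By continuity we may assume $c=bb^*$ with $b$ entire. By (2) the sum is at most $\omega(b'^*b')$, which equals $\omega(c)$ by (1). ∎

**Lemma 2.** *There is a net of rows along which $e_r\eta\to\eta$ for every $\eta\in X$. Consequently $e_rk\to k$ for every $k\in\mathcal K(X)$.*

*Proof.* Given $\eta_1,\dots,\eta_n\in X$ and $\varepsilon>0$, put $p=\sum\theta_{\eta_i,\eta_i}$ and $\xi_i=(p+\varepsilon)^{-1/2}\eta_i$. Then $e=\sum\theta_{\xi_i,\xi_i}=p(p+\varepsilon)^{-1}$ has norm less than $1$, and

$$\|(1-e)\eta_i\|^2\le\|(1-e)p(1-e)\|\le\varepsilon .$$

Now replace the $\xi_i$ by nearby entire vectors. ∎

Let $X_0$ and $X_1$ be the spaces of entire elements of $A^\sim$ and $X$. For $n\ge2$, let $X_n$ be the span of the products of $n$ elements of $X_1$. Each $\gamma_z$ maps $X_n$ onto itself. Moreover $X_mX_n\subset X_{m+n}$, and $X_m^*X_n\subset X_{n-m}$ for $m\le n$. Hence the elements $xy^*$, with $x\in X_m$ and $y\in X_n$, span a dense invariant \*-subalgebra $\mathcal P$ of entire elements of $\mathcal T^\sim$.

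## 3. Proof of the Theorem

### Part 1

By nondegeneracy, an approximate unit of $A$ is one for $\mathcal T$. So $\phi$ is a state, and it is clearly KMS. Lemma 1, applied to $\Phi$ and an arbitrary row, gives $F\phi\le\phi$.

### Part 2

By (1), a gauge-invariant KMS extension of $\phi$ must satisfy, for $x\in X_m$ and $y\in X_n$,

$$\Phi(xy^*)=\begin{cases}\phi(y'^*x')=\phi(y^*x''),&m=n,\\ 0,&m\ne n.\end{cases} \tag{3}$$

This proves uniqueness.

For existence, note first that the hypothesis passes to the unitization:

$$\sum_{\xi\in r}\phi(\xi'^*c\,\xi')\le\phi(c)\qquad\text{for all rows } r \text{ and all } c\in A^\sim_+ . \tag{4}$$

To see this, apply $F\phi\le\phi$ to $c^{1/2}a_\lambda c^{1/2}\le c$, where $(a_\lambda)$ is an approximate unit of $A$, and use nondegeneracy.

**Step 1: use (3) as an inner product.** Our inner products are linear in the second variable. Let $H_n$ be the Hilbert space obtained from the conjugate vector space of $X_n$ and the positive semidefinite form

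$$([x]\mid[y])=\phi(y'^*x').$$

Put $H=\bigoplus_{n\ge0}H_n$ and $\Omega=[1]\in H_0$. For $u$ in $X_0$ or $X_1$, define

$$R_u[x]=[xu].$$

If $x\in X_n$ and $c=x'^*x'$, then

$$\|[x]\|^2=\phi(c),\qquad \|[xu]\|^2=\phi(u'^*c\,u').$$

Thus $R_u$ is well defined on $H$ and $\|R_u\|\le\|u\|$. For $u\in X_0$ this follows from Lemma 1, and for $u\in X_1$ from (4) with a one-element row. Put $V_u=R_u^*$. For a general row $r$, inequality (4) gives

$$\sum_{\xi\in r}V_\xi V_\xi^*\le1. \tag{5}$$

The operator $V_u$ is linear in $u$, and $V_{aub}=V_aV_uV_b$ for $a,b\in X_0$. The KMS condition for $\phi$ gives

$$([x]\mid[ya^*])=\phi\big(\sigma_{-i\beta/2}(a)\,y'^*x'\big)=\phi(y'^*x'a')=([xa]\mid[y]),$$

so $V_{a^*}=V_a^*$. Hence $a\mapsto V_a$ extends to a \*-representation of $A^\sim$ on $H$, which we write as $h\mapsto ah$.

**Step 2: the contraction.** We claim that $W(\eta\otimes h)=V_\eta h$ defines a contraction $W\colon X\otimes_AH\to H$.

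Let $w=\sum_j\eta_j\otimes h_j$ be a finite sum with $\eta_j\in X_1$. For a row $r$ and $\xi\in r$, put $g_\xi=\sum_j\langle\xi,\eta_j\rangle h_j$. By (5),

$$\Big\|\sum_jV_{e_r\eta_j}h_j\Big\|^2=\Big\|\sum_{\xi\in r}V_\xi g_\xi\Big\|^2\le\sum_{\xi\in r}\|g_\xi\|^2=(w\mid(e_r\otimes1)w)\le\|w\|^2 .$$

Letting $r$ run through the net of Lemma 2 proves the claim. Since $V_{a\eta}=V_aV_\eta$, the operator $W$ intertwines the left actions of $A$.

**Step 3: the dilation.** Put $L_0=H$, $L_{n+1}=X\otimes_AL_n$ and $L=\bigoplus_{n\ge0}L_n$. Then $X\otimes_AL=\bigoplus_{n\ge1}L_n$. The map

$$S\colon X\otimes_AL\to L,\qquad S(v_1,v_2,v_3,\dots)=\big(Wv_1,\ (1-W^*W)^{1/2}v_1,\ v_2,\ v_3,\dots\big)$$

is an isometry that intertwines the left actions of $A$. Therefore the operators

$$\rho(a)v=av,\qquad\rho(\xi)v=S(\xi\otimes v)$$

satisfy $\rho(\xi)^*\rho(\eta)=\rho(\langle\xi,\eta\rangle)$ and $\rho(a\xi b)=\rho(a)\rho(\xi)\rho(b)$. They define a unital representation $\rho$ of $\mathcal T^\sim$ on $L$.

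For $u$ in $X_0$ or $X_1$, the zeroth component of $\rho(u)v$ is $V_uv_0$. Equivalently, $\rho(u)^*h=R_uh$ for $h\in H$. Hence $\rho(x)^*\Omega=[x]$ for all $x\in X_n$. The vector state

$$\Phi(b)=(\Omega\mid\rho(b)\Omega)$$

therefore satisfies $\Phi(xy^*)=([x]\mid[y])$, which is (3). In particular $\Phi$ extends $\phi$, so it restricts to a state on $\mathcal T$. By (3) it is invariant under $\gamma$ and under the gauge action.

**Step 4: the KMS condition.** The entire elements $u$ with $\Phi(ub)=\Phi(bu'')$ for all $b$ form an algebra $\mathcal C$.

Let $u\in X_l$ and $b=xy^*$, with $x\in X_m$ and $y\in X_n$. If $n\ne l+m$, both sides vanish by gauge invariance. If $n=l+m$, then $y^*u''\in X_m^*$, and (3) gives

$$\Phi(ux\cdot y^*)=\phi(y^*u''x'')=\Phi(x\cdot y^*u'').$$

So $X_l\subset\mathcal C$. Taking complex conjugates in the defining identity shows that $u\in\mathcal C$ implies $(u'')^*\in\mathcal C$. So $X_l^*\subset\mathcal C$ as well. Hence $\mathcal P\subset\mathcal C$, and $\Phi$ is KMS.

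### Part 3

For $f\in C_c^\infty(\mathbb R)$ and $\xi\in X$, put

$$\xi_f=\int\hat f(t)\,U_t\xi\,dt,\qquad \hat f(t)=\frac1{2\pi}\int f(p)e^{-ipt}\,dp .$$

These vectors approximate $\xi$, and $\xi_f$ depends only on the values of $f$ near the spectrum of $\xi$. By positive energy, the vectors $\xi_f$ with $f\in C_c^\infty(0,\infty)$ therefore span a dense subspace $E$ of $X$.

Such a vector is entire, and applying $U_{is}$ replaces $f(p)$ by $e^{-sp}f(p)$. This function tends to $0$ in $C_c^\infty$ as $s\to+\infty$. So $U_{is}\eta\to0$ for all $\eta\in E$.

Let $\Phi$ be a KMS state, and let $x$ be a product of $n\ge1$ elements of $E$. By invariance, $\Phi(x)=\Phi(\gamma_{is}(x))\to0$. By density, $\Phi$ vanishes on $X_n$ and $X_n^*$ for all $n\ge1$. Now (1) gives $\Phi(xy^*)=\Phi(y'^*x')=0$ whenever $x\in X_m$, $y\in X_n$ and $m\ne n$. So $\Phi$ is gauge-invariant.

### Part 4

The ideal $I_X$ is invariant, and $a\mapsto\hat a$ is an equivariant \*-homomorphism with $ak=\hat ak$ for $k\in\mathcal K(X)$. For entire $a\in I_X$, we use (2), Lemma 2 and (1) in turn:

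$$F\phi(aa^*)=\sup_r\Phi(a'^*e_ra')=\sup_r\Phi(\hat a'^*e_r\hat a')=\Phi(\hat a'^*\hat a')=\Phi(\hat a\hat a^*).$$

Put $d_a=a-\hat a$. Then $d_ad_a^*=aa^*-\hat a\hat a^*$, so

$$\Phi(d_ad_a^*)=\phi(aa^*)-F\phi(aa^*). \tag{6}$$

By part 1, $F\phi$ is a supremum of functionals of norm at most $1$, so it is continuous on $A_+$. Hence (6) holds for all $a\in I_X$.

If $\Phi$ factors through $\mathcal O$, then (6) gives $F\phi=\phi$ on $(I_X)_+$. Conversely, suppose this equality holds. By (6) and the Cauchy–Schwarz inequality, $\Phi(xd_ab)=\Phi(d_abx'')=0$ for all entire $x$ and all $b$. So $\Phi$ vanishes on the ideal generated by the $d_a$. This completes the proof of the Theorem. ∎

**Example.** Take $A=\mathbb C$, $X=\mathbb C^d$ and the gauge action. For an orthonormal basis $(\xi_i)$, each $R_{\xi_i}$ is $e^{-\beta/2}$ times an isometry. Condition (5) becomes $de^{-\beta}\le1$, the familiar bound $\beta\ge\log d$.

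## 4. The tracial form

For a tracial state $\tau$ on $A$ and a positive adjointable operator $T$ on $X$, [LN] defines $\operatorname{Tr}_\tau(T)$ as the supremum of $\sum\tau(\langle\xi,T\xi\rangle)$ over finite sets with $\sum\theta_{\xi,\xi}\le1$. By density it suffices to use rows.

**Corollary** ([LN, Theorem 2.1]). *Suppose $\sigma$ is trivial, $U_t=e^{itD}$ has positive energy, and $\beta>0$. Then restriction is a bijection from the KMS states on $\mathcal T$ onto the tracial states $\tau$ on $A$ with*

$$\operatorname{Tr}_\tau(ae^{-\beta D})\le\tau(a)\qquad(a\in A_+).$$

*The state corresponding to $\tau$ sends $\xi_1\cdots\xi_m\eta_n^*\cdots\eta_1^*$ to $0$ if $m\neq n$, and otherwise to*

$$\tau\big(\langle\eta_1\otimes\dots\otimes\eta_n,\ e^{-\beta D}\xi_1\otimes\dots\otimes e^{-\beta D}\xi_n\rangle\big).$$

*Proof.* We first check that $e^{-\beta D/2}=U_{i\beta/2}$ is bounded, as the statement presupposes. Since $\sigma$ is trivial, each $U_{is}$ is symmetric on $X_1$ and commutes with $A$. For $\eta\in E$, the number $M=\sup_{s\ge0}\|U_{is}\eta\|$ is finite. The identity $\|U_{is}\eta\|^2=\|\langle\eta,U_{2is}\eta\rangle\|$ gives $M^2\le\|\eta\|M$. So $U_{i\beta/2}|_E$ extends to a self-adjoint contraction $e^{-\beta D/2}$. By symmetry it agrees with $\xi\mapsto\xi'$ on all of $X_1$.

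Thus $\xi'^*a\xi'=\langle\xi,ae^{-\beta D}\xi\rangle$, and so $F\tau(a)=\operatorname{Tr}_\tau(ae^{-\beta D})$. The KMS states on $A$ are the tracial states. Now apply parts 1–3 and formula (3). ∎

## 5. The side assertions about weights

Let $Y$ be a Hilbert $A$-module with a strongly continuous group of isometries, again written $U$, such that $\langle U_t\xi,U_t\eta\rangle=\sigma_t(\langle\xi,\eta\rangle)$. The definition of rows and Lemma 2 apply to $Y$ unchanged. Let $\psi$ be a nonnegative multiple of a KMS state on $A$. For positive $T$ in the algebra $B(Y)$ of adjointable operators, put

$$\omega_r(T)=\sum_{\xi\in r}\psi(\langle\xi',T\xi'\rangle),\qquad\kappa_\psi^Y(T)=\sup_r\omega_r(T).$$

Thus $F\psi$ is $\kappa^X_\psi$ composed with the left action. Let $\mathcal F=\bigoplus_{n\ge0}X^{\otimes n}$ be the Fock module, with the group $\bigoplus_nU_t^{\otimes n}$, where $U_t^{\otimes0}=\sigma_t$. The algebra $\mathcal T$ acts on $\mathcal F$, and this group implements $\gamma$.

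The remaining assertions of [LN, Theorem 3.5] are the following.

**Proposition.**

(a) *If $F\psi$ is densely defined, it is a KMS weight. That is, it is a lower semicontinuous invariant weight with $F\psi(aa^*)=F\psi(a'^*a')$ for all $a$ in the domain of $\sigma_{i\beta/2}$.*

(b) *If $\phi=\sum_{n\ge0}F^n\psi$ in part 2 of the Theorem, then $\Phi=\kappa^{\mathcal F}_\psi|_{\mathcal T}$.*

*Proof.* We first work with $\kappa=\kappa^Y_\psi$ for general $Y$. By its definition, $\kappa$ is invariant under $\operatorname{Ad}U_t$ and lower semicontinuous for pointwise norm convergence on $Y$.

*The KMS identity.* Let $T$ be in the domain of $(\operatorname{Ad}U)_{i\beta/2}$, with image $T'$. For entire $\xi,\eta\in Y$, the element $c=\langle\xi',T\eta\rangle$ has $c'=\langle\xi,T'\eta'\rangle$. Since the entire elements form a core, (1) gives $\psi(cc^*)=\psi(c'^*c')$. Summing over $\xi$ in a row $r$ and $\eta$ in a row $s$, we get

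$$\omega_r(Te_sT^*)=\omega_s(T'^*e_rT').$$

Taking the supremum over both rows and using Lemma 2 gives

$$\kappa(TT^*)=\kappa(T'^*T'). \tag{7}$$

The same computation with $T=1$ and a single entire vector $\eta$ gives

$$\omega_r(\theta_{\eta,\eta})=\psi(\langle\eta',e_r\eta'\rangle),\qquad\text{hence}\qquad\kappa(\theta_{\eta,\eta})=\psi(\langle\eta',\eta'\rangle). \tag{8}$$

*Additivity.* Suppose $e_r\le e_s$. By (8) and continuity, $\omega_r\le\omega_s$ on every $\theta_{\eta,\eta}$. The inequality then holds on $T^{1/2}e_qT^{1/2}$ for every row $q$ and $T\ge0$, and so on $T$ by Lemma 2. The rows with $\|e_r\|<1$ suffice to compute $\kappa$. Additivity will follow once we show that these $e_r$ are upward directed.

Suppose $e_r,e_s\le1-\varepsilon$. Put $p=e_r+e_s$ and $f(t)=t/(t+\varepsilon)$. Since $f$ is operator monotone, $e_r\le f(e_r)\le f(p)$, and likewise for $e_s$. Choose a real polynomial $g$ approximating $(t+\varepsilon)^{-1/2}$ from above on $[0,2]$, so closely that $tg(t)^2<1$ there. The vectors $g(p)\xi$, with $\xi$ running through $r$ and then $s$, are entire. They form a row $q$ with $e_q=pg(p)^2\ge f(p)$ and $\|e_q\|<1$.

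So $\kappa$ is a weight satisfying (7). Taking $Y=X$ proves (a).

*Proof of (b).* Take $Y=\mathcal F$, and let $Q_n$ be the projection onto $X^{\otimes n}$. Each $F^n\psi\le\phi$ is a bounded KMS functional by (a). We show by induction on $n$ that

$$\kappa(cQ_n)=F^n\psi(c),\qquad c\in A_+ .$$

It suffices to treat $c=aa^*$ with $a$ entire. Indeed, lower semicontinuity then makes the left side a bounded functional, so the equality extends by continuity.

For $n=0$, use $aa^*Q_0=\theta_{a,a}$ together with (8) and (1). For the inductive step, let $r$ range over rows in $X$. The operators $\sum_{\xi\in r}\xi Q_n\xi^*=e_rQ_{n+1}$ are dominated by $Q_{n+1}$ and converge to it pointwise along the net of Lemma 2. Applying (7) twice,

$$\kappa(aa^*Q_{n+1})=\sup_r\sum_{\xi\in r}\kappa(a'^*\xi Q_n\xi^*a')=\sup_r\sum_{\xi\in r}\kappa(\xi'^*aa^*\xi'Q_n)=F^{n+1}\psi(aa^*).$$

Summing over $n$ gives $\kappa|_A=\phi$, and nondegeneracy gives $\kappa(1)=1$. By (7) and polarization, $\kappa|_{\mathcal T}$ is a KMS state. It is gauge-invariant because the gauge unitaries on $\mathcal F$ commute with the dynamics and permute the rows. By the uniqueness in part 2, it equals $\Phi$. ∎
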